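\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}

\title{Highly entangled subspaces from quantum groups, without recoupling theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brannan and Collins on the largest Schmidt coefficients in irreducible subrepresentations of tensor products for the free orthogonal quantum groups. The evaluation of $\theta$-nets is replaced by the fact that a product of two positive matrices has non-negative trace. The argument improves the constant and the multiplicity in the theorem, and corrects one of its inequalities in a boundary case. An application to minimum output entropy is included.
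\end{abstract}

\maketitle

\section{Introduction}

A subspace of a tensor product of Hilbert spaces is {\it highly entangled} when each of its unit vectors has only small Schmidt coefficients. Large subspaces of this kind are important in quantum information theory, where they are usually produced at random \cite{HLW06,Ha09}. Brannan and Collins \cite{BC18} found an explicit family in the representation theory of Wang's {\it free orthogonal quantum groups} $O_N^+$, $N\ge3$. Their subspaces are the ranges of the equivariant isometries $\alpha_k^{l,m}:H_k\to H_l\otimes H_m$, where the $H_n$ are the irreducible representations and $k=l+m-2r$.

Their main result is \cite[Theorem 3.4]{BC18}, which is to be read together with \cite[Proposition 3.1]{BC18}. (We refer throughout to the arXiv version.) In the notation recalled in Section \ref{prelim}, it says that the largest Schmidt coefficient of a unit vector in the range of $\alpha_k^{l,m}$ is at most
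\[
\Lambda=\frac{[k+1]_q}{\theta_q(k,l,m)},
\]
that some unit vector attains this value at least $(N-2)(N-1)^{r-1}$ times, and that
\begin{equation}\label{BC}
q^r\le\Lambda\le C(q)^2q^r,\qquad C(q)^2=\frac1{1-q^2}\prod_{s=1}^\infty\frac1{(1-q^{2s})^3}.
\end{equation}

The deepest of these assertions is the upper bound in \eqref{BC}. It is what makes the subspaces highly entangled, and it goes back to Vergnioux's proof of the {\it property of rapid decay} for $O_N^+$ \cite[Lemma 4.8]{Ve07}; see \cite[Lemma 1.3]{VW24} for a recent account. The proofs known to us first compute $\Lambda$ exactly and then estimate the answer. In \cite{BC18} one imports from Temperley--Lieb recoupling theory \cite{KL94,MV94} an expression for the $\theta$-net $\theta_q(k,l,m)$ in terms of seven quantum factorials, which is itself proved by an induction based on Wenzl's recursion \cite{We87}. This expression is then compared with an infinite product. The multiplicity is obtained afterwards, from a higher rank rapid decay inequality and a partly explicit singular value decomposition.

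The aim of this note is to show that the exact computation is unnecessary. We write
\[
\Lambda^{-1}=\Tr(PQ),
\]
where $P$ and $Q$ are positive contractions on $H_r$ whose traces are given by Schur's lemma. The upper bound is then the inequality $\Tr((1-P)(1-Q))\ge0$, and it holds with $1+2q^2$ in place of $C(q)^2$. The multiplicity comes from observing that a certain contraction is isometric on a large subspace. Of the representation theory of $O_N^+$ we need only that the spaces $H_n$ are irreducible and have dimension $[n+1]_q$.

We prove all of the assertions above, with one necessary correction. The inequality $q^r\le\Lambda$ is false for $(k,l,m)=(0,1,1)$, where the subspace is spanned by a Bell vector and $\Lambda=1/N<q$. We show that it fails exactly when $r=\min\{l,m\}\ge1$. In that case we compute $\Lambda$, and the inequality holds up to a factor $1-q^2$.

Several ingredients are borrowed. The extremal vector, and the words used to count its Schmidt coefficients, are those of \cite{BC18}. Our bound on the largest Schmidt coefficient by $\Lambda$ is a matrix form of the Cauchy--Schwarz step in \cite{Ve07,BC18}, and reading tensors as matrices in this way is familiar from work on Haagerup's inequality \cite{Ha79,Bu99}. Lemma \ref{trace} is standard; see for instance \cite[Section 3.1]{FV16}. What appears to be new is the use of $\Tr(PQ)$ to estimate $\Lambda$ from both sides.

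Section \ref{prelim} fixes notation. Section \ref{main} contains the proof of the theorem. In Section \ref{app} we deduce that the entropy bound of \cite{BC18} is asymptotically sharp, uniformly in $(k,l,m)$.

\section{Preliminaries}\label{prelim}

\subsection{Schmidt coefficients and matrices}

Fix $N\ge3$, let $H_1=\C^N$ with its standard basis $e_1,\dots,e_N$, and write $\iota_n$ for the identity of $H_1^{\otimes n}$. For a word $w=w_1\cdots w_n$ in the letters $1,\dots,N$, put $e_w=e_{w_1}\otimes\cdots\otimes e_{w_n}$ and let $\check w$ be the reversed word. The empty word gives $1\in\C$. We regard a vector $x$ as a linear map defined on $\C$, so that $xy^*=|x\rangle\langle y|$. Traces are not normalized.

The {\it Schmidt coefficients} of $\omega\in H_1^{\otimes l}\otimes H_1^{\otimes m}$ are the numbers $\lambda_1\ge\lambda_2\ge\dots\ge0$ in a decomposition $\omega=\sum_i\sqrt{\lambda_i}\,\eta_i\otimes\zeta_i$ with $(\eta_i)$ and $(\zeta_i)$ orthonormal. Equivalently, they are the squares of the singular values of the matrix $\Mat(\omega):H_1^{\otimes m}\to H_1^{\otimes l}$, where $\Mat$ is the linear map defined by
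\[
\Mat(e_v\otimes e_{\check w})=e_ve_w^*\qquad(|v|=l,\ |w|=m).
\]
In particular $\|\omega\|$ is the Hilbert--Schmidt norm of $\Mat(\omega)$.

\subsection{Representations of free orthogonal quantum groups}

The quantum group $O_N^+$ is defined by the universal unital $*$-algebra generated by the entries of an $N\times N$ unitary matrix $u$ with self-adjoint entries \cite{Wa95}. The matrix $u$ is a representation on $H_1$, and the vectors
\[
T_r=\sum_{|s|=r}e_s\otimes e_{\check s}\in H_1^{\otimes 2r}
\]
are invariant under its tensor powers. Let $H_n\subseteq H_1^{\otimes n}$ be the common kernel of the maps
\begin{equation}\label{caps}
\iota_{i-1}\otimes T_1^*\otimes\iota_{n-i-1}\qquad(1\le i\le n-1).
\end{equation}
The orthogonal projection $p_n$ onto $H_n$ is an intertwiner, the {\it Jones--Wenzl projection}. Three facts are immediate from this description.
\begin{itemize}
\item $H_{a+r}\subseteq H_a\otimes H_r$, that is, $p_{a+r}\le p_a\otimes p_r$.
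\item If a word $w$ of length $n$ is {\it reduced} (adjacent letters differ), then $e_w\in H_n$.
\item $H_n$ is stable under complex conjugation and under reversal of the tensor factors. Thus $p_n$ is a real symmetric matrix which commutes with the reversal.
\end{itemize}

Define $q\in(0,\frac12)$ by $q+q^{-1}=N$. The one result we quote is Banica's \cite{Ba96} (see also \cite[Section 7]{VV07}): {\it each $H_n$ is an irreducible representation of $O_N^+$, of dimension}
\[
d_n=[n+1]_q=q^{-n}\,\frac{1-q^{2n+2}}{1-q^2}.
\]
This formula gives, for all $a,r\ge0$,
\begin{equation}\label{dims}
q^{-r}\le\frac{d_{a+r}}{d_a}\le\frac{q^{-r}}{1-q^{2a+2}},
\end{equation}
and the first inequality is strict when $r\ge1$.

A triple $(k,l,m)\in\N_0^3$ is {\it admissible} if
\[
l=a+r,\qquad m=b+r,\qquad k=a+b
\]
for some $a,b,r\in\N_0$. For such a triple, consider the intertwiner
\[
A=(p_l\otimes p_m)(\iota_a\otimes T_r\otimes\iota_b)\big|_{H_k}:H_k\to H_l\otimes H_m.
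\]
By Schur's lemma $A^*A$ is a scalar $c$, and \eqref{key} below shows that $c>0$. As in \cite{BC18}, the {\it $\theta$-net} is defined by $\theta_q(k,l,m)=\Tr_{H_k}(A^*A)$, and $\alpha_k^{l,m}$ is the isometry obtained by normalizing $A$. Therefore
\[
\Lambda=\frac{[k+1]_q}{\theta_q(k,l,m)}=\frac1c,\qquad \alpha_k^{l,m}=\Lambda^{1/2}A.
\]

We need one more consequence of Schur's lemma.

\begin{lemma}\label{trace}
Let $a,r\ge0$ and let $x\in H_a$ be a unit vector. Then the operator $P=(x^*\otimes\iota_r)p_{a+r}(x\otimes\iota_r)$ satisfies $0\le P\le p_r$ and $\Tr P=d_{a+r}/d_a$.
\end{lemma}

\begin{proof}
The first claim follows from $0\le p_{a+r}\le p_a\otimes p_r$. The partial trace
\[
Z=(\iota_a\otimes\Tr)(p_{a+r})=(\iota_a\otimes T_r^*)(p_{a+r}\otimes\iota_r)(\iota_a\otimes T_r)
\]
is an intertwiner supported on $H_a$, so it is a multiple of $p_a$. Since $\Tr Z=d_{a+r}$, we get $\Tr P=x^*Zx=d_{a+r}/d_a$.
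\end{proof}

\section{Entanglement and rapid decay from a trace inequality}\label{main}

Fix an admissible triple $(k,l,m)$, with $a,b,r$ as above. The map $\iota_a\otimes T_r\otimes\iota_b$ sends $e_v\otimes e_{\check w}$ to $\sum_se_{vs}\otimes e_{\check s\check w}$, whose matrix is $e_ve_w^*\otimes\iota_r$. Since $p_m$ is symmetric and commutes with the reversal, it follows that
\begin{equation}\label{matrix}
\Mat(A\xi)=p_l\,\big(\Mat(\xi)\otimes\iota_r\big)\,p_m\qquad(\xi\in H_k\subseteq H_1^{\otimes a}\otimes H_1^{\otimes b}).
\end{equation}

We apply this to one particular vector. Let $v=\cdots121$ and $w=\cdots212$ be the words of lengths $a$ and $b$ which alternate between the letters $1,2$ and which, if non-empty, end in $1$ and in $2$ respectively. The words $v$, $w$ and $v\check w$ are reduced, so we have unit vectors
\[
x=e_v\in H_a,\qquad y=e_w\in H_b,\qquad \xi_0=e_v\otimes e_{\check w}\in H_k.
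\]
By \eqref{matrix}, the matrix of $A\xi_0$ is
\begin{equation}\label{M}
M=p_l(x\otimes\iota_r)(y^*\otimes\iota_r)p_m.
\end{equation}
Put $P=(x^*\otimes\iota_r)p_l(x\otimes\iota_r)$ and $Q=(y^*\otimes\iota_r)p_m(y\otimes\iota_r)$. Cyclicity of the trace gives
\begin{equation}\label{PQ}
c=\|A\xi_0\|^2=\Tr(M^*M)=\Tr(PQ).
\end{equation}
The rapid decay inequality now follows.

\begin{proposition}\label{RD}
For every unit vector $\xi\in H_k$, all Schmidt coefficients of $\alpha_k^{l,m}(\xi)$ are at most $\Lambda$. Equivalently, $|\langle\alpha_k^{l,m}(\xi)|\eta\otimes\zeta\rangle|\le\Lambda^{1/2}$ for all unit vectors $\eta\in H_l$, $\zeta\in H_m$. Moreover,
\[
(1-q^2)\,q^r\le\frac1{[r+1]_q}\le\Lambda\le\frac{1-q^2}{1-2q^2}\,q^r.
\]
\end{proposition}

\begin{proof}
By \eqref{matrix}, the operator norms satisfy $\|\Mat(A\xi)\|\le\|\Mat(\xi)\|\le\|\xi\|=1$. This is the first claim. By Lemma \ref{trace} we have $0\le P,Q\le p_r$, so \eqref{PQ} and \eqref{dims} give $c\le d_r\le q^{-r}/(1-q^2)$. Finally, expanding $\Tr\big((p_r-P)(p_r-Q)\big)\ge0$ and using Lemma \ref{trace} and \eqref{dims} again,
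\begin{equation}\label{key}
c\ \ge\ \Tr P+\Tr Q-d_r\ =\ \frac{d_l}{d_a}+\frac{d_m}{d_b}-d_r\ \ge\ \Big(2-\frac1{1-q^2}\Big)q^{-r}\ =\ \frac{1-2q^2}{1-q^2}\,q^{-r}.
\end{equation}
Taking reciprocals completes the proof.
\end{proof}

\begin{remark}
Since $q<\frac12$, we have $\frac{1-q^2}{1-2q^2}\le1+2q^2\le(1-q^2)^{-4}\le C(q)^2$. So Proposition \ref{RD} contains the upper bound in \eqref{BC}. For $N=3$ the constant drops from about $2.03$ to about $1.21$.
\end{remark}

\subsection{Optimality of the estimate}

If $r=0$, then $A\xi_0=\xi_0$ is a product vector, and its only non-zero Schmidt coefficient is $\Lambda=1=q^r$. In all other cases the same vector $\xi_0$ attains the bound of Proposition \ref{RD} with the required multiplicity.

\begin{theorem}\label{saturation}
Let $N\ge3$ and let $(k,l,m)$ be an admissible triple with $r=\frac{l+m-k}2\ge1$.
\begin{enumerate}
\item The Schmidt coefficients of $\alpha_k^{l,m}(\xi_0)$ satisfy
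\[
\lambda_1=\dots=\lambda_d=\Lambda=\frac{[k+1]_q}{\theta_q(k,l,m)}
\]
whenever $d\le\max\big\{(N-2)(N-1)^{r-1},\ [r+1]_q-2[r]_q\big\}$.
\item If $r<\min\{l,m\}$, then $\Lambda>q^r$.
\item If $r=\min\{l,m\}$, then $\Lambda=[k+1]_q/[k+r+1]_q<q^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let
\[
K=\{h\in H_r:\ (e_1^*\otimes\iota_{r-1})h=(e_2^*\otimes\iota_{r-1})h=0\}.
\]
This space contains $e_s$ for each of the $(N-2)(N-1)^{r-1}$ reduced words $s$ of length $r$ with $s_1\ge3$. It is also the kernel of a linear map $H_r\to H_{r-1}\oplus H_{r-1}$, so its dimension is at least $d_r-2d_{r-1}$. Thus $\dim K\ge d$.

Let $h\in K$. The words $v,w$ involve only the letters $1,2$, so $x\otimes h$ and $y\otimes h$ are killed by all the maps \eqref{caps}, including the one which pairs the last letter of $v$ or $w$ with the first factor of $h$. Hence $x\otimes h\in H_l$ and $y\otimes h\in H_m$, and \eqref{M} gives
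\[
M(y\otimes h)=x\otimes h.
\]
So the contraction $M$ is isometric on $y\otimes K$, and its $d$ largest singular values equal $1$. The claim follows because $\alpha_k^{l,m}(\xi_0)$ has matrix $\Lambda^{1/2}M$.

(2) Here $a,b\ge1$. We have $p_m\le\iota_{b-1}\otimes p_2\otimes\iota_{r-1}$, where $p_2=\iota_2-N^{-1}T_1T_1^*$. As $w$ ends in $2$, compressing by $y\otimes\iota_r$ gives
\[
Q\le\iota_r-N^{-1}\,e_2e_2^*\otimes\iota_{r-1}.
\]
As $v$ ends in $1$, the vector $x\otimes e_2$ lies in $H_{a+1}$. Lemma \ref{trace} for this vector gives $\Tr\big(P(e_2e_2^*\otimes\iota_{r-1})\big)=d_l/d_{a+1}$. Using $d_{a+1}\le Nd_a$ and \eqref{dims}, we obtain
\[
c=\Tr(PQ)\le\frac{d_l}{d_a}-\frac{d_l}{Nd_{a+1}}\le(1-N^{-2})\frac{d_l}{d_a}\le\frac{1-N^{-2}}{1-q^4}\,q^{-r}<q^{-r}.
\]
The last step holds because $Nq^2=q+q^3<1$.

(3) Here $b=0$ or $a=0$, so $Q=p_r$ or $P=p_r$. In either case \eqref{PQ} and Lemma \ref{trace} give $c=d_{k+r}/d_k$, which exceeds $q^{-r}$ by \eqref{dims}.
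\end{proof}

\begin{remark}
Part (3) shows that the lower bound in \eqref{BC} cannot be kept as stated. The discrepancy comes from the inequality $q^r\le1/[r+1]_q$ used in \cite{BC18}, which holds in the opposite direction. The bound $\Lambda\ge1/[r+1]_q$, also noted there, is always valid, and it is an equality when $k=0$.
\end{remark}

\begin{remark}
The first $[r+1]_q-2[r]_q$ Schmidt coefficients in part (1) have sum at least $1-2d_{r-1}/d_r\ge1-2q$, whatever the triple. By comparison, the sum of the first $(N-2)(N-1)^{r-1}$ tends to $0$ as $r\to\infty$ with $N$ fixed, because $(N-1)q<1$.
\end{remark}

\section{An application to quantum channels}\label{app}

The isometry $\alpha=\alpha_k^{l,m}$ defines the quantum channels $\rho\mapsto(\iota\otimes\Tr)(\alpha\rho\alpha^*)$ and $\rho\mapsto(\Tr\otimes\iota)(\alpha\rho\alpha^*)$. By concavity of the von Neumann entropy, their common {\it minimum output entropy} $H_{\min}$ is the minimum of $-\sum_i\lambda_i\log\lambda_i$ over unit vectors $\xi\in H_k$, where the $\lambda_i$ are the Schmidt coefficients of $\alpha(\xi)$.

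Brannan and Collins showed that $H_{\min}\ge-\log\Lambda$ and asked whether this bound is asymptotically sharp \cite[Section 4.1]{BC18}. Sharpness as $N\to\infty$ was established for each admissible triple in \cite{BCLY20}; see also \cite{Yo21}, where these channels are approximated by partial traces. Formula \eqref{M} gives a quick proof, with an explicit error that does not depend on the triple.

\begin{corollary}
For every $N\ge3$ and every admissible triple $(k,l,m)$,
\[
-\log\Lambda\ \le\ H_{\min}\ \le\ \log\,[r+1]_q\ \le\ -\log\Lambda-\log(1-2q^2).
\]
\end{corollary}

\begin{proof}
The first inequality holds because all Schmidt coefficients are at most $\Lambda$. Since $p_l(x\otimes\iota_r)=p_l(x\otimes p_r)$, the matrix $M$ has rank at most $d_r$. So $\alpha(\xi_0)$ has at most $[r+1]_q$ non-zero Schmidt coefficients, which gives the second inequality. For the third, Proposition \ref{RD} and \eqref{dims} give $\Lambda d_r\le(1-2q^2)^{-1}$.
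\end{proof}

\end{document}
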